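\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ud}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ltr}{\mathcal L_{\mathrm{tr}}}
\newcommand{\lb}{\lambda_{\mathrm b}}
\newcommand{\ns}{\nabla^{\mathrm s}}
\newcommand{\na}{\nabla^{\mathrm a}}
\newcommand{\nst}{\nabla^{\star}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
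\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal Rates for Tempered Bouncy Particle Samplers]{Optimal Convergence Rates of Tempered Bouncy Particle Samplers for Heavy-Tailed Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal $L^2$ convergence rate of the Tempered Bouncy Particle Sampler of Mijatovi\'c and Niraj~\cite{MN}. We reduce the main constant in their bound by a factor of order $d^2$, where $d$ is the dimension, and remove all their assumptions on second derivatives. Alternatively, their curvature assumption can be kept and the gradient bound on the potential removed. The rate is then optimal, up to universal constants, jointly in the dimension, the weighted Poincar\'e constant, the curvature and the refresh rate. The tempering $\sqrt{1+|x|^2}$ gives exponential convergence for every product of smooth convex measures, while no tempering does so for a target without polynomial moments. The proofs use a Lyapunov functional that identifies the rate, for every target and every tempering, with the spectral gap of a reversible chain on the position space, up to universal constants and a change of time unit.
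\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The Bouncy Particle Sampler (BPS)~\cite{BVD} explores a target distribution along straight lines, reflecting its velocity off the level sets of the density and occasionally redrawing it. It is exponentially ergodic for sufficiently light tails~\cite{DBD}, whereas for heavy tails only subgeometric rates are available~\cite{ADW}. Mijatovi\'c and Niraj~\cite{MN} overcame this by letting the variance of the redrawn velocity depend on the position. They proved that the resulting process converges exponentially fast under a weighted Poincar\'e inequality and five bounds on derivatives of the potential and the tempering function. Their theorem leaves three questions. What is the true rate? Which of the assumptions are needed? Can the tempering be chosen without knowing the tails? We address all three.

\subsection{Model and main results}
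Let $\mu(\ud x)\propto e^{-U(x)}\ud x$ be a probability measure on $\R^d$ and let $\sigma:\R^d\to(0,\infty)$ be a tempering function. Throughout, $U$ and $\sigma$ are smooth. Put $\kappa_x\coloneqq\mathcal N(0,\sigma^2(x)I_d)$ and $\mu_\sigma(\ud x,\ud v)\coloneqq\mu(\ud x)\kappa_x(\ud v)$. The density of $\mu_\sigma$ is proportional to $e^{-H}$, where
\begin{equation}\label{eq:H}
H(x,v)\coloneqq U(x)+\frac{|v|^2}{2\sigma^2(x)}+d\log\sigma(x),\qquad
\nabla_xH=\nabla U+\Bigl(d-\frac{|v|^2}{\sigma^2}\Bigr)\nabla\log\sigma .
\end{equation}
The \textit{Tempered Bouncy Particle Sampler} (T-BPS) $(X_t,V_t)_{t\ge0}$ of~\cite{MN} satisfies $\dot X_t=V_t$, and its velocity is constant between two kinds of jumps. At rate $\lb(x,v)\coloneqq(v\cdot\nabla_xH(x,v))_+$ it \textit{bounces}: $v$ is reflected in the hyperplane orthogonal to $\nabla_xH(x,v)$. At a constant rate $\lambda>0$ it is \textit{refreshed}: $v$ is redrawn from $\kappa_x$. We denote the Markov semigroup by $(\cP_t)_{t\ge0}$.

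We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu_\sigma)$, regard $L^2(\mu)$ as a subspace of it, and use a subscript $0$ for functions of mean zero. Vectors and matrices carry the Euclidean and Frobenius norms, and $\jx\coloneqq\sqrt{1+|x|^2}$. The symbols $\lesssim$ and $\asymp$ hide universal constants unless stated otherwise. For a vector field $G$, let $\ns G$ and $\na G$ be the symmetric and antisymmetric parts of the Jacobian $\nabla G=(\partial_jG_i)_{i,j}$, and set
\[
\nst G\coloneqq-\dv G+\nabla U\cdot G,\qquad \cD(G)\coloneqq\|\nst G\|^2+\|\na G\|^2 .
\]
The operator $\nst$ is the formal adjoint of $\nabla$ in $L^2(\mu)$.

\subsubsection{The main result}
The assumptions involve a smooth weight $w:\R^d\to(0,\infty)$, which plays no part in the dynamics. The basic choice is $w=\sigma$.
\begin{enumerate}[start=0,label={(\bfseries B\arabic*)}]
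\item\label{B0} For some $m>0$ we have $m\Var_\mu(g)\le\int w^2|\nabla g|^2\,\ud\mu$ for all $g\in C_b^1(\R^d)$.
\item\label{B1} For some $M_D\ge0$ we have $w\le\sigma$, $|\nabla w|\le M_D$ and $w|\nabla\log\sigma|\le M_D$.
\item\label{B2} For some $A,B\ge0$ and all $G\in C_c^\infty(\R^d;\R^d)$ we have
\[
\|\ns G\|^2+\|\nabla U\cdot G\|^2\le A\,\cD(G)+B\|G/w\|^2 .
\]
\end{enumerate}
For $w=\sigma$, Assumption~\ref{B1} says that $\sigma$ is Lipschitz. Assumption~\ref{B2} is an inequality of Gaffney type, and the theorem gives two pointwise conditions for it. Define
\begin{equation}\label{eq:Kast}
K_\ast\coloneqq1+14A+\bigl(14B+(28A+30d+450)M_D^2\bigr)/m .
\end{equation}

\begin{theorem}\label{thm:main}
Under \ref{B0}--\ref{B2}, for all $\lambda>0$, $f\in L_0^2(\mu_\sigma)$ and $t\ge0$,
\begin{equation}\label{eq:main}
\|\cP_tf\|^2\le3e^{-\nu t}\|f\|^2,\qquad\text{where}\quad 1/\nu\coloneqq3\bigl(\sqrt{K_\ast}+\lambda/(2\sqrt m)\bigr)^2/\lambda .
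\end{equation}
Each of the following conditions on its own implies \ref{B2}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w|\nabla U|\le M_U$, one can take $(A,B)=(2,4M_U^2)$. Then $\displaystyle\nu\gtrsim\frac{m\lambda}{\lambda^2+m+M_U^2+dM_D^2}$.
\item If $w^2\nabla^2U\succeq-KI_d$ with $K\ge0$, one can take $(A,B)=(5d,5dK)$. Then $\displaystyle\nu\gtrsim\frac{m\lambda}{\lambda^2+d(m+K+M_D^2)}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to {\cite[Thm~1.1]{MN}}]\label{rem:compare}
That theorem takes $w=\sigma$ and assumes \ref{B0}, \ref{B1}, \textit{both} (a) and (b), and bounds on $\sigma|\nabla^2\sigma|$ and $\sigma^2|\nabla^2U|$. It gives the prefactor $3$ and $1/\nu=3(4+(2\sqrt{K_0}+\lambda/(2\sqrt m))^2)/\lambda$, with a constant
\[
K_0\ge4d(d+2)\bigl[1+(4M_U^2+8(d+12)M_D^2)/m\bigr].
\]
In case (a) we have $K_\ast=29+(56M_U^2+(30d+506)M_D^2)/m\le8K_0/(d(d+2))$. Hence~\eqref{eq:main} is stronger for all values of the parameters, and it uses no second derivative of $U$ or $\sigma$.

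Moreover, \ref{B0} and \ref{B2} do not involve $\sigma$. If they hold for an $M_D$-Lipschitz weight $w$, then~\eqref{eq:main} holds with the same $\nu$ for every $M_D$-Lipschitz $\sigma\ge w$. The over-tempering discussed in~\cite[Sec.~5.1]{MN} is therefore harmless within this class.
\end{remark}

The best possible exponent in a bound such as~\eqref{eq:main}, with any prefactor, is
\[
\nu_\ast\coloneqq-\lim_{t\to\infty}t^{-1}\log\|\cP_t\|^2_{L^2_0\to L^2_0}.
\]
By submultiplicativity the limit exists, and $\|\cP_t\|^2_{L^2_0\to L^2_0}\ge e^{-\nu_\ast t}$ for all $t>0$.

Call a probability measure on $\R^d$ with a smooth positive density \textit{convex at infinity} if, outside a compact set, the density equals $\Psi^{-(d+r)}$ for some $r>0$ and some smooth convex $\Psi:\R^d\to(0,\infty)$. Such measures may be multimodal. They include those with density $e^{-\Psi^p}$ for any $p>0$ (see Section~\ref{sec:proofmain}), and hence all smooth targets in the polynomial and sub-exponential classes of~\cite[Rem.~1.2]{MN}.

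\begin{corollary}[A universal tempering]\label{cor:universal}
Let $\mu$ be a product of finitely many measures, of any dimensions, that are convex at infinity. Let $\lambda>0$.\\
(I) For a Lipschitz $\sigma$, we have $\nu_\ast>0$ if and only if \ref{B0} holds with $w=\sigma$.\\
(II) For $\sigma=\jx$ we have $\nu_\ast>0$. This remains true if a smooth function $W$, with $W$ and $\jx|\nabla W|$ bounded, is added to $U$.
\end{corollary}

The factors may have different tails, heavy or light, and no bound on their derivatives is needed. It was conjectured in~\cite[Sec.~5.1]{MN} that $\sigma\asymp1+1/|\nabla U|$ meets the assumptions of~\cite{MN} for such polynomial and sub-exponential classes. This fails for the polynomial class: for the density proportional to $(1+x_1^2+x_2^4)^{-3}$, no tempering meets them (Lemma~\ref{lem:conj}). Corollary~\ref{cor:universal} gives the intended conclusion, with a tempering that does not depend on the target.

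\subsubsection{Optimality}
For $m>0$ and $K\ge0$, let $\mathfrak C(d,m,K)$ be the set of pairs $(U,\sigma)$ such that $\sigma\ge1$, $|\nabla\sigma|^2\le K$, $\sigma^2\nabla^2U\succeq-KI_d$, and \ref{B0} holds with $w=\sigma$ and constant $m$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $\lambda>0$.\\
(I) For all $m>0$ and $K\ge0$,
\[
\inf_{\mathfrak C(d,m,K)}\nu_\ast\asymp\frac{m\lambda}{\lambda^2+d(m+K)} .
\]
(II) If $U=(d+r)\log\jx$ with $r>0$ and $\sigma=\jx$, then
\[
\nu_\ast\asymp\frac{\min(r,r^2)\,\lambda}{\lambda^2+d(d+r)} .
\]
(III) If $U=\jx^p$ and $\sigma=\jx^{1-\theta p}$ with $p\in(0,1]$ and $\theta\in[0,1]$, then
\[
\nu_\ast\asymp\frac pd\cdot\frac{c^2\lambda}{\lambda^2+c^2},\qquad\text{where } c\coloneqq p^\theta d^{1-\theta}.
\]
(IV) If $U=(1+r)\sum_{i=1}^d\log\langle x_i\rangle$ with $r>0$ and $\sigma=\jx$, then $\nu_\ast\asymp\lambda/(\lambda^2+d)$, with constants depending only on $r$.\\
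In each case the lower bound is attained by the rate $\nu$ in~\eqref{eq:main}.
\end{theorem}

The table lists the order in $d$ of the inverse rate at the best $\lambda$. The bound of~\cite{MN} is evaluated with the optimal $m$. In (III), the parameter $\theta$ affects the order of the rate only through the time unit $1/c$.
\begin{center}
\begin{tabular}{l|c|c}
Target and tempering & \cite[Thm~1.1]{MN} & True order\\ \hline
(II), $r$ fixed & $d^2$ & $d$\\
(II), $r=d$ & $d$ & $1$\\
(III), $p<1$ fixed, $\theta=1$ & $d^{5/2}$ & $d$\\
(IV), $r$ fixed & not covered & $d^{1/2}$
\end{tabular}
\end{center}

One might hope that \ref{B0} and \ref{B1} alone imply exponential convergence. They do not. The next theorem shows this and gives two necessary conditions, valid for arbitrary $\sigma$. Let $m_\sigma\ge0$ be the largest constant for which the inequality in \ref{B0} holds with $w=\sigma$.

\begin{theorem}\label{thm:necessary}
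(I) For all $U,\sigma,\lambda$ we have $\nu_\ast\le16m_\sigma/\lambda$.\\
(II) If $\nu_\ast>0$ for some $\sigma$ and $\lambda$, then $\int|x|^\varepsilon\,\ud\mu<\infty$ for some $\varepsilon>0$.\\
(III) Let $d=1$, and let $\omega:\R\to[1,\infty)$ tend to infinity as $x\to\infty$, however slowly. There is a potential with $|U'|+|U''|\le C\omega$ for some $C$, such that \ref{B0} and \ref{B1} hold with $w=\sigma\equiv1$, but $\nu_\ast=0$ for every $\lambda$.
\end{theorem}

By (III), the constants in conditions (a) and (b) cannot be replaced by functions tending to infinity. By (II), no weakening of the assumptions on $\sigma$ can accommodate targets with only logarithmic moments, a possibility raised in~\cite[Sec.~5.1]{MN}.

\subsubsection{Mixing time estimate}
For an initial law $\mu_0$, put $t_{\mathrm{mix}}(\varepsilon,\mu_0)\coloneqq\inf\{t\ge0:\chi^2(\mu_0\cP_t\,\|\,\mu_\sigma)\le\varepsilon\}$.

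\begin{corollary}\label{cor:mixing}
(I) Under \ref{B0}--\ref{B2}, $t_{\mathrm{mix}}(\varepsilon,\mu_0)\le\nu^{-1}[\log(3\chi^2(\mu_0\|\mu_\sigma)/\varepsilon)]_+$. In particular, let $l\ge0$ and suppose that $m^{-1}=O(d^l)$, $M_D=O(1)$, and either \textup{(a)} holds with $M_U=O(d)$ or \textup{(b)} holds with $K=O(d)$. If $\lambda=d$ and $\log\chi^2(\mu_0\|\mu_\sigma)=O(d)$, then $t_{\mathrm{mix}}(1,\mu_0)=O(d^{l+2})$.\\
(II) The exponent is optimal. Let $d\ge10$, $r=d^{-l/2}$, $U=(d+r)\log\jx$ and $\sigma=\jx$, so that the assumptions in (I) hold. For every $\lambda>0$ there is a law $\mu_0$ with $\chi^2(\mu_0\|\mu_\sigma)\le e^d$ and $t_{\mathrm{mix}}(1,\mu_0)\ge d^{l+2}/96$.
\end{corollary}

The corresponding bound in~\cite[Cor.~1.5]{MN} is $O(d^{l+5})$. Optimising $\lambda$ in~\cite[Thm~1.1]{MN} would give $O(d^{l+3})$.

\subsection{Main contributions of the paper and comparison with the literature}

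\subsubsection{Main contributions}
The results above come from three ingredients.

\smallskip
\noindent\textbf{(I) A two-sided reduction to a reversible chain.}
The positions of the sampler at its refresh times form a reversible Markov chain. Theorem~\ref{thm:two} bounds $\|\cP_t\|$ from above and below in terms of the spectral gap of such a chain, with no assumption on $U$ or $\sigma$.

\noindent\textbf{(II) Estimates for vector fields.}
We bound this gap from below by testing against vector fields. Working with general fields, rather than with Hessians of scalar functions, removes $\nabla^2\sigma$ from the calculation. It also gives an inequality that passes to product measures.

\noindent\textbf{(III) Matching obstructions.}
Between refreshments the speed is conserved, and so is the angular momentum if $U$ and $\sigma$ are radial. These quantities account for the dependence on $d$ in Theorem~\ref{thm:sharp}.

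\subsubsection{Comparison with previous work}
The closest work is~\cite{MN}, which supplies the model and the weighted Poincar\'e framework. We know of no later improvement of its rate.

\smallskip
\noindent\textit{(i) The standard BPS.}
For $\sigma\equiv1$, explicit $L^2$ rates were obtained in~\cite{ADNR} and sharpened by Lu and Wang~\cite{LW}. In that special case, Theorem~\ref{thm:main}(b) has the order of their bound, and we claim no new rate there. Recent work on the standard BPS includes query complexity and entropy estimates~\cite{LL1,LL2}. Its reducibility for isotropic Gaussian targets without refreshment was noted in~\cite{BVD}, and the scaling limits in~\cite{BKR} exhibit the slow radial motion that we use for our obstructions.

\smallskip
\noindent\textit{(ii) Hypocoercivity.}
The idea of modifying the $L^2$ norm by a bounded quadratic form is taken from Dolbeault, Mouhot and Schmeiser~\cite{DMS}; see also~\cite{FLL}. Those works, like~\cite{MN}, use the resolvent of a limiting diffusion. We use the resolvent of the transport dynamics together with the velocity flip. The self-adjointness behind this choice was studied by Andrieu and Livingstone~\cite{AL} in connection with asymptotic variances. Testing against solutions of a divergence equation comes from~\cite{AAMN,CLW}. Eberle and L\"orler~\cite{EL2} characterise the relaxation time of a general Markov process by the singular value gap of its two-point motion. Theorem~\ref{thm:two} needs more structure, but yields a reversible problem on $\R^d$ and also bounds the asymptotic rate from above. Limits on the speed of a lift, in the spirit of Theorem~\ref{thm:necessary}(I), appear in~\cite{EL1,GRW}.

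\smallskip
\noindent\textit{(iii) Heavy-tailed targets.}
We use weighted Poincar\'e inequalities from~\cite{CGGR,DM,Hug}. The dimensional Bochner argument in Lemma~\ref{lem:gaffney}(II) adapts to vector fields an idea used for convex measures in~\cite{Ngu,Hug}. Other exponentially ergodic samplers for heavy tails speed up the flow~\cite{VR}, temper a diffusion~\cite{MX} or transform the state space~\cite{BM}.

\subsection{Structure of the remainder of the paper}
Section~\ref{sec:framework} states the reduction to a reversible chain and the estimates for vector fields. Section~\ref{sec:semigroup} establishes the required properties of the semigroups. Section~\ref{sec:proofs} contains the main proofs, and Section~\ref{sec:open} lists open problems. The appendices contain two auxiliary lemmas, the proof of Corollary~\ref{cor:mixing} and the counterexamples.

\section{Hypocoercivity via the refreshment chain}\label{sec:framework}
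The proof of Theorem~\ref{thm:main} has three steps.\\
\textbf{(a)} The Lyapunov functional~\eqref{eq:V} converts a spectral gap of the refreshment chain into exponential decay of $\cP_t$.\\
\textbf{(b)} By Lemma~\ref{lem:Q}(II) and Lemma~\ref{lem:flux}, such a gap follows if the equation $\nst G=g$ has solutions with suitable bounds, for a dense set of $g\in L^2_0(\mu)$.\\
\textbf{(c)} Fields of the form $G=w^2\nabla\varphi$ are such solutions under \ref{B0}--\ref{B2}. Lemma~\ref{lem:gaffney} verifies \ref{B2}.

\subsection{The refreshment chain and the Lyapunov functional}
Let $(\hat\cP_t)_{t\ge0}$ be the semigroup of the process without refreshments and let $\Ltr$ be its generator on $L^2(\mu_\sigma)$. Set $Jf(x,v)\coloneqq f(x,-v)$ and $\Pi f(x)\coloneqq\int f(x,v)\kappa_x(\ud v)$. Thus $J$ is a self-adjoint isometry, and $\Pi$ is the orthogonal projection onto $L^2(\mu)$. Lemma~\ref{lem:semigroup} below shows that $\hat\cP_t^\star=J\hat\cP_tJ$ and that the generator of $(\cP_t)$ is $\cL=\Ltr+\lambda(\Pi-I)$. For $a>0$, define
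\[
\cR_a\coloneqq a(a-\Ltr)^{-1}=\int_0^\infty ae^{-as}\hat\cP_s\,\ud s,\qquad
\cK_a\coloneqq\Pi\cR_a|_{L^2(\mu)},\qquad
\cQ_a(f)\coloneqq\langle f,(I-\cR_a)f\rangle .
\]
The operator $\cK_a$ is the transition operator of the positions at successive refresh times when the refresh rate is $a$. Its spectral gap is
\[
\gamma_a\coloneqq\inf\{\cQ_a(g)/\Var_\mu(g):g\in L^2(\mu)\text{ non-constant}\}.
\]

\begin{lemma}\label{lem:Q}
Let $a>0$, $f\in L^2(\mu_\sigma)$, $g\in L^2(\mu)$ and $h\in\Dom(\Ltr)$.\\
(I) We have $\|(I-\cR_a)f\|^2\le\cQ_a(f)\le\|f\|^2$. The operator $\cK_a$ is self-adjoint with spectrum in $[0,1]$. The map $a\mapsto\gamma_a/a$ is continuous and non-increasing.\\
(II) $\langle g,\Ltr h\rangle^2\le\cQ_a(g)\,\|(a-\Ltr)h\|^2$.\\
(III) If $g\in C^1(\R^d)$, then $\cQ_a(g)\le a^{-2}\int\sigma^2|\nabla g|^2\,\ud\mu$.\\
(IV) $\cQ_a(g)^{1/2}\le\|g-h\|+(\|h\|\,\|\Ltr h\|/a)^{1/2}$. In particular, $\cQ_a(g)\le\|g-h\|^2$ for every $h\in L^2(\mu_\sigma)$ that is conserved between refreshments.
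\end{lemma}

From now on $\gamma\coloneqq\gamma_{\lambda/2}$. Our Lyapunov functional is
\begin{equation}\label{eq:V}
\cV(f)\coloneqq\|f\|^2+\tfrac12\langle f,J\cR_{\lambda/2}f\rangle .
\end{equation}

\begin{theorem}[Two-sided estimate]\label{thm:two}
For all $U$, $\sigma$, $\lambda$ and $t\ge0$,
\[
e^{-4\lambda\gamma t}\le\|\cP_t\|^2_{L^2_0\to L^2_0}\le3e^{-\lambda\gamma t/3}.
\]
In particular, $\lambda\gamma/3\le\nu_\ast\le4\lambda\gamma$.
\end{theorem}

\subsection{Estimates for vector fields}
In the next two lemmas, $G\in C_c^\infty(\R^d;\R^d)$ is arbitrary.

\begin{lemma}\label{lem:flux}
The function $h_G(x,v)\coloneqq v\cdot G(x)/\sigma^2(x)$ lies in $\Dom(\Ltr)$ and satisfies $\|h_G\|=\|G/\sigma\|$, $\Pi\Ltr h_G=-\nst G$ and
\[
\|\Ltr h_G\|^2\le\|\nst G\|^2+14\bigl(\|\ns G\|^2+\|\nabla U\cdot G\|^2\bigr)+30(d+15)\bigl\||\nabla\log\sigma|\,G\bigr\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:gaffney}
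(I) If $w|\nabla U|\le M_U$, then \ref{B2} holds with $(A,B)=(2,4M_U^2)$.\\
(II) Let $r\in(0,\infty]$ and let $k\ge0$ be a locally bounded Borel function such that $\nabla^2U+\nabla U\otimes\nabla U/(d+r)\succeq-kI_d$. Then
\[
\|\ns G\|^2\le(1+2d/r)(1+2/r)\bigl(\cD(G)+\|\sqrt k\,G\|^2\bigr).
\]
(III) Consider the inequality
\begin{equation}\label{eq:beta}
\|\ns G\|^2\le\beta\,\cD(G)\qquad\text{for all }G .
\end{equation}
Every measure that is convex at infinity satisfies~\eqref{eq:beta} for some $\beta\ge1$. If finitely many measures satisfy~\eqref{eq:beta} with the same $\beta\ge1$, then so does their product.
\end{lemma}

Since $|\dv G|\le\sqrt d\,|\ns G|$, we always have
\begin{equation}\label{eq:div}
\|\nabla U\cdot G\|\le\|\nst G\|+\sqrt d\,\|\ns G\| .
\end{equation}
The left side of \ref{B2} is therefore at most $(2d+1)\|\ns G\|^2+2\cD(G)$. Hence~\eqref{eq:beta} with $\beta\ge1$ implies \ref{B2} with $(A,B)=(5d\beta,0)$ for every $w$. Likewise, part (II) with $r=\infty$ and $k=K/w^2$ gives \ref{B2} with $(A,B)=(5d,5dK)$.

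\section{Time reversal and the generator of the semigroup \texorpdfstring{$\cP$}{P}}\label{sec:semigroup}
The facts in this section are of a standard kind; compare~\cite[Sec.~3]{MN} and~\cite{AL}. We prove them because we allow arbitrary $\sigma$ and need test functions that are discontinuous in $v$. Write $z=(x,v)$ and $Jz=(x,-v)$. Let $\mathsf b(z)$ be the state after a bounce at $z$, with $\mathsf b(z)=z$ if $\nabla_xH(z)=0$.

\begin{lemma}\label{lem:semigroup}
(I) $(\hat\cP_t)$ preserves $\mu_\sigma$ and is a strongly continuous contraction semigroup on $L^2(\mu_\sigma)$. Moreover, $\hat\cP_t^\star=J\hat\cP_tJ$.\\
(II) Let $f$ be a Borel function that is $C^1$ in $x$, with $f$ and $\nabla_xf$ locally bounded. If $f$ and $v\cdot\nabla_xf+\lb(f\circ\mathsf b-f)$ are in $L^2(\mu_\sigma)$, then $f\in\Dom(\Ltr)$ and the latter function equals $\Ltr f$.\\
(III) $(\cP_t)$ preserves $\mu_\sigma$, is generated by $\cL=\Ltr+\lambda(\Pi-I)$ on $\Dom(\Ltr)$, and satisfies
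\begin{equation}\label{eq:duhamel}
\cP_t=e^{-\lambda t}\hat\cP_t+\int_0^t\lambda e^{-\lambda s}\hat\cP_s\Pi\cP_{t-s}\,\ud s .
\end{equation}
\end{lemma}

\begin{proof}
Without refreshments the speed is constant. Up to time $t$ the process therefore stays in a compact set determined by its starting point. On this set $\lb$ is bounded, so there is no explosion.

\noindent\underline{Proof of part (I):}
By~\eqref{eq:H}, $\nabla_xH$ depends on $v$ only through $|v|$. Hence $\mathsf b$ acts as a fixed reflection, or as the identity, on each sphere $\{x\}\times\{|v|=c\}$. It is thus an involution that preserves Lebesgue measure and $H$, commutes with $J$, and satisfies $\lb\circ\mathsf b=\lb\circ J$.

Fix $0<t_1<\dots<t_n<t$ and let $(z_s)_{s\le t}$ be the path from $z_0$ that bounces exactly at these times. Under a $\mu_\sigma$-distributed start, the density of $(z_0,t_1,\dots,t_n)$ is a constant multiple of
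\begin{equation}\label{eq:weight}
e^{-H(z_0)}\prod_{i=1}^n\lb(z_{t_i-})\exp\Bigl(-\int_0^t\lb(z_s)\,\ud s\Bigr).
\end{equation}
The reversed path $(Jz_{(t-s)-})_{s\le t}$ starts at $Jz_t$ and bounces at the times $t-t_i$. Its rate at such a time is $\lb(J\mathsf b(z_{t_i-}))=\lb(z_{t_i-})$. Since $\lb-\lb\circ J=v\cdot\nabla_xH$, we also have
\[
\int_0^t\bigl(\lb(z_s)-\lb(Jz_s)\bigr)\,\ud s=H(z_t)-H(z_0).
\]
So the reversed path has the same weight~\eqref{eq:weight}. The map $z_0\mapsto Jz_t$ preserves Lebesgue measure, being composed of free flights, bounces and $J$. Summing over $n$ gives $\int g\,\hat\cP_tf\,\ud\mu_\sigma=\int Jf\,\hat\cP_tJg\,\ud\mu_\sigma$ for Borel $f,g\ge0$.

Taking $g=1$ gives invariance, and hence contractivity by Jensen's inequality. The formula for the adjoint follows. Strong continuity holds on bounded continuous functions by dominated convergence, and extends by density.

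\noindent\underline{Proof of part (II):}
Put $u\coloneqq v\cdot\nabla_xf+\lb(f\circ\mathsf b-f)$. Compensating the jumps of $f$ along the path, which stays in a compact set, gives $\hat\cP_tf-f=\int_0^t\hat\cP_su\,\ud s$ pointwise. Divide by $t$ and use strong continuity.

\noindent\underline{Proof of part (III):}
Both $\hat\cP_s$ and $\Pi$ preserve $\mu_\sigma$, so $\cP_t$ does too. Conditioning on the first refresh time gives~\eqref{eq:duhamel}. Iterating~\eqref{eq:duhamel} gives the Dyson--Phillips series for the bounded perturbation $\lambda\Pi$ of $\Ltr-\lambda$, which identifies the generator~\cite[Ch.~III, Sec.~1]{EN}.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Structure of the proofs}
Theorem~\ref{thm:main} combines the upper bound in Theorem~\ref{thm:two} with Lemma~\ref{lem:Q}(II) and Lemmas~\ref{lem:flux} and~\ref{lem:gaffney}. The upper bounds on $\nu_\ast$ in Theorems~\ref{thm:sharp} and~\ref{thm:necessary} combine $\nu_\ast\le4\lambda\gamma$ with Lemma~\ref{lem:Q}(III)--(IV). We use two weighted Poincar\'e inequalities from the literature.

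\smallskip
\noindent\textbf{(W1)} If $\mu(\ud x)=\Psi^{-(d+r)}\ud x$ with $\Psi$ positive and convex and $r>0$, then \ref{B0} holds with $w=\jx$ and some $m>0$~\cite[Prop.~3.2]{CGGR}.

\noindent\textbf{(W2)} If $d\ge2$ and $U=(d+r)\log\jx$, the optimal constant in \ref{B0} for $w=\jx$ is
\[
m_{d,r}=r^2/4\ \ (r\le4),\qquad m_{d,r}=2r-4\ \ (4\le r\le d+2),\qquad m_{d,r}=d+r-2\ \ (r\ge d+2).
\]
See~\cite{DM} and~\cite[Sec.~1]{Hug}. In particular, $m_{d,r}\asymp\min(r,r^2)$.

\smallskip
We fix cutoffs $\chi_j(x)\coloneqq\chi(x/j)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ on the unit ball. They satisfy $\jx|\nabla\chi_j|\le C\ind_{\{|x|\ge j\}}$, with $C$ independent of $j\ge1$.

\subsection{Proof of Lemma~\ref{lem:Q}}
\underline{Proof of part (I):}
Let $u\coloneqq\cR_af$. Then $f-u=-\Ltr u/a$, so $\langle u,f-u\rangle\ge0$ by dissipativity. The two inequalities follow from
\[
\cQ_a(f)=\|f-u\|^2+\langle u,f-u\rangle,\qquad\|f\|^2-\cQ_a(f)=\|u\|^2+\langle u,f-u\rangle .
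\]
Since $\cR_a^\star=J\cR_aJ$ and $J$ fixes $L^2(\mu)$, the operator $\cK_a$ is self-adjoint. The inequalities just proved place its spectrum in $[0,1]$. The resolvent is norm continuous in $a$, so $\gamma_a$ is continuous. Finally, $\cQ_a(g)/a=\int_0^\infty e^{-as}\langle g,g-\hat\cP_sg\rangle\,\ud s$ has a non-negative integrand, which gives the monotonicity.

\noindent\underline{Proof of part (II):}
We have $\langle(I-\cR_a^\star)g,(a-\Ltr)h\rangle=-\langle g,\Ltr h\rangle$ and $(I-\cR_a^\star)g=J(I-\cR_a)g$. Apply the Cauchy--Schwarz inequality and part (I).

\noindent\underline{Proof of part (III):}
We may assume that the integral is finite. Then $\Ltr g=v\cdot\nabla g$ by Lemma~\ref{lem:semigroup}(II), so $\|\Ltr g\|^2=\int\sigma^2|\nabla g|^2\ud\mu$ and $\langle g,\Ltr g\rangle=0$. Using $(I-\cR_a)g=-\cR_a\Ltr g/a$ twice,
\[
\cQ_a(g)=a^{-1}\langle(I-\cR_a^\star)g,\Ltr g\rangle\le a^{-1}\|(I-\cR_a)g\|\,\|\Ltr g\|\le a^{-2}\|\Ltr g\|^2 .
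\]

\noindent\underline{Proof of part (IV):}
The quadratic form $\cQ_a$ is non-negative, so $\cQ_a^{1/2}$ is a seminorm. Also $\cQ_a(g-h)\le\|g-h\|^2$ and $\cQ_a(h)\le\|h\|\,\|\Ltr h\|/a$. A conserved $h$ satisfies $\hat\cP_th=h$, so $\Ltr h=0$.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
\underline{Upper bound:}
Write $\cR\coloneqq\cR_{\lambda/2}$. The operator $\cW\coloneqq J\cR$ is a self-adjoint contraction, because $\cW^\star=\cR^\star J=J\cR$. Hence $\frac12\|f\|^2\le\cV(f)\le\frac32\|f\|^2$.

Let $f\in\Dom(\Ltr)$ have mean zero, and put $g\coloneqq\Pi f$ and $h\coloneqq f-g$. Then $\cL f=\Ltr f-\lambda h$ and $\cR\Ltr f=\frac\lambda2(\cR-I)f$. Therefore
\[
\cW\cL f=-\tfrac\lambda2\bigl[(J-\cW)g+(J+\cW)h\bigr].
\]
Take the inner product with $f=g+h$. The mixed terms involving $J$ vanish, since $Jg=g$ is orthogonal to $h$. The mixed terms involving $\cW$ cancel, since $\cW$ is self-adjoint. This leaves
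\[
\langle f,\cW\cL f\rangle=-\tfrac\lambda2\bigl[\cQ_{\lambda/2}(g)+\langle h,(J+\cW)h\rangle\bigr]\le-\tfrac{\lambda\gamma}2\|g\|^2+\lambda\|h\|^2 .
\]
Dissipativity of $\Ltr$ gives $\langle f,\cL f\rangle\le-\lambda\|h\|^2$. As $\gamma\le1$, we obtain
\[
\frac{\ud}{\ud t}\Big|_{t=0}\cV(\cP_tf)=2\langle f,\cL f\rangle+\langle f,\cW\cL f\rangle\le-\lambda\|h\|^2-\frac{\lambda\gamma}2\|g\|^2\le-\frac{\lambda\gamma}2\|f\|^2\le-\frac{\lambda\gamma}3\cV(f).
\]
The same inequality applies to $\cP_tf$ in place of $f$. Gr\"onwall's lemma and the density of $\Dom(\Ltr)\cap L^2_0(\mu_\sigma)$ in $L_0^2(\mu_\sigma)$ give the upper bound.

\noindent\underline{Lower bound:}
It suffices to prove $\nu_\ast\le4\lambda\gamma$. Let $p\coloneqq\mu_\sigma(|v|\le\varepsilon)$ and $f\coloneqq\ind_{\{|v|\le\varepsilon\}}-p$. The speed changes only at refreshments, so $\langle f,\cP_tf\rangle\ge e^{-\lambda t}p-p^2$, while $\|f\|^2=p-p^2$. Letting $\varepsilon\to0$ gives $\nu_\ast\le2\lambda$. This settles the case $\gamma\ge1/2$.

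Let $\gamma<1/2$, and suppose that $\nu_\ast>4\lambda\gamma$. Put $\eta_0\coloneqq2\lambda\gamma/(1+2\gamma)$, so that $\eta_0<\min(\lambda,\nu_\ast)/2$. For $\eta\in[0,\eta_0]$, the integral $\Phi\coloneqq\int_0^\infty e^{\eta t}\Pi\cP_t\,\ud t$ defines a bounded operator on $L_0^2(\mu)$. With $a\coloneqq\lambda-\eta$, the Laplace transform of~\eqref{eq:duhamel} reads $\Phi=a^{-1}\cK_a(I+\lambda\Phi)$. Hence
\[
(I-\lambda\cK_a/a)(I+\lambda\Phi)=I\qquad\text{on }L_0^2(\mu).
\]
The self-adjoint operator $I-\lambda\cK_a/a$ is thus surjective, and so invertible, for each $\eta\in[0,\eta_0]$.

The bottom of its spectrum is $(\lambda\gamma_a-\eta)/a$, a continuous function of $\eta$ that is non-negative at $\eta=0$. At $\eta=\eta_0$ we have $a\ge\lambda/2$, so Lemma~\ref{lem:Q}(I) gives $\lambda\gamma_a\le2a\gamma=\eta_0$. The bottom of the spectrum therefore vanishes for some $\eta\in[0,\eta_0]$, a contradiction.\qed

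\subsection{Proof of Lemma~\ref{lem:flux}}
Fix $x$. Write $\xi\coloneqq\nabla\log\sigma$ and $Z\coloneqq v/\sigma$, which is standard Gaussian under $\kappa_x$. Let $n\coloneqq\nabla_xH/|\nabla_xH|$, with $n\coloneqq e_1$ where $\nabla_xH=0$. A bounce changes $h_G$ by $-2(v\cdot n)(n\cdot G)/\sigma^2$. By~\eqref{eq:H}, the expression in Lemma~\ref{lem:semigroup}(II) equals $Y_1+Y_2+Y_3+Y_4$, where
\begin{align*}
Y_1&\coloneqq Z\cdot(\ns G)Z, & Y_2&\coloneqq-2(Z\cdot n)_+^2\,\nabla U\cdot G,\\
Y_3&\coloneqq-2(Z\cdot\xi)(Z\cdot G), & Y_4&\coloneqq2(Z\cdot n)_+^2(|Z|^2-d)\,\xi\cdot G .
\end{align*}
These are square integrable because $G$ has compact support. So $h_G\in\Dom(\Ltr)$, and clearly $\|h_G\|=\|G/\sigma\|$.

The vector $n$ depends on $Z$ only through $|Z|$, so $(Z\cdot n,|Z|)$ has the law of $(Z_1,|Z|)$. Weighting the law of $Z$ by $Z_1^2$, or by $Z_1^4/3$, turns $|Z|^2$ into a chi-squared variable with $d+2$, or $d+4$, degrees of freedom. Thus $\E[Z_1^2(|Z|^2-d)]=2$ and $\E[Z_1^4(|Z|^2-d)^2]=3(2d+24)$. The means and variances under $\kappa_x$ are therefore
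\begin{align*}
\E Y_1&=\dv G, & \Var Y_1&=2|\ns G|^2,\\
\E Y_2&=-\nabla U\cdot G, & \Var Y_2&=5(\nabla U\cdot G)^2,\\
\E Y_3&=-2\xi\cdot G, & \Var Y_3&=4|\xi|^2|G|^2+4(\xi\cdot G)^2,\\
\E Y_4&=2\xi\cdot G, & \Var Y_4&=(12d+140)(\xi\cdot G)^2 .
\end{align*}
The means add up to $-\nst G$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Var(Y_1+Y_2)&\le7\bigl(|\ns G|^2+(\nabla U\cdot G)^2\bigr),\\
\Var(Y_3+Y_4)&\le5\Var Y_3+\tfrac54\Var Y_4\le15(d+15)|\xi|^2|G|^2 .
\end{align*}
The variance of $Y_1+\dots+Y_4$ is at most twice the sum of these two bounds. Add the squared mean and integrate over $x$.\qed

\subsection{Proof of Lemma~\ref{lem:gaffney}}
Let $\partial_i^\star\coloneqq-\partial_i+\partial_iU$. Then $\partial_j\partial_i^\star=\partial_i^\star\partial_j+\partial_{ij}U$, and so
\[
\langle\partial_i^\star G_i,\partial_j^\star G_j\rangle=\langle\partial_jG_i,\partial_iG_j\rangle+\int\partial_{ij}U\,G_iG_j\,\ud\mu .
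\]
We have $\sum_{i,j}\partial_jG_i\,\partial_iG_j=|\ns G|^2-|\na G|^2$. Summing over $i$ and $j$ gives Bochner's identity in the form
\begin{equation}\label{eq:bochner}
\cD(G)=\|\ns G\|^2+\int G\cdot(\nabla^2U)G\,\ud\mu .
\end{equation}
Abbreviate $S\coloneqq\|\ns G\|$, $\alpha\coloneqq\|\na G\|$ and $\delta\coloneqq\|\nst G\|$.

\noindent\underline{Proof of part (I):}
Expanding $\int G\cdot\nabla(\nabla U\cdot G)\,\ud\mu=\langle\nst G,\nabla U\cdot G\rangle$ gives
\[
\int G\cdot(\nabla^2U)G\,\ud\mu=\langle\nst G,\nabla U\cdot G\rangle-\int\nabla U\cdot(\nabla G)G\,\ud\mu .
\]
Put $y\coloneqq M_U\|G/w\|$. By~\eqref{eq:bochner} and Young's inequality,
\[
S^2\le\delta^2+\alpha^2+y\delta+y\sqrt{S^2+\alpha^2}\le\tfrac54(\delta^2+\alpha^2)+\tfrac14S^2+2y^2 .
\]
Hence $S^2\le\frac53\cD(G)+\frac83y^2$. Since $\|\nabla U\cdot G\|\le y$, the claim follows.

\noindent\underline{Proof of part (II):}
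By~\eqref{eq:bochner} and~\eqref{eq:div},
\[
S^2\le\cD(G)+\|\sqrt k\,G\|^2+\frac{(\sqrt d\,S+\delta)^2}{d+r}.
\]
This is the claim for $r=\infty$. For $r<\infty$, the last term is at most $dS^2/(d+r/2)+2\delta^2/r$ by the Cauchy--Schwarz inequality. Rearranging gives the claim.

\noindent\underline{Proof of part (III):}
Let $\mu$ be convex at infinity, with $\Psi$ and $r$ as in the definition. Below, $C$ may depend on $\mu$. The sublevel sets of $\Psi$ are convex and of finite volume, so $\Psi\to\infty$ at infinity. Convexity gives $x\cdot\nabla\Psi\ge\Psi-\Psi(0)$. Hence, outside some ball $O$,
\begin{equation}\label{eq:outside}
x\cdot\nabla U\ge d+\frac r2,\qquad\nabla^2U+\frac{\nabla U\otimes\nabla U}{d+r}=(d+r)\frac{\nabla^2\Psi}{\Psi}\succeq0 .
\end{equation}
Part (II) with $k=C\ind_O$ gives $S^2\le C(\cD(G)+\|\ind_OG\|^2)$. It remains to show that $\|\ind_OG\|^2\le C\cD(G)$.

If this fails, there are $G_n\in C_c^\infty$ with $\|\ind_OG_n\|=1$ and $\cD(G_n)\to0$. Then $\|\nabla G_n\|$ is bounded, so $(G_n)$ is bounded in $H^1$ of every ball. By Rellich's theorem, a subsequence converges in $L^2_{\mathrm{loc}}$ to a field $G\ne0$ with $\na G=0$ and $\nst G=0$ as distributions. Thus $G=\nabla\varphi$ with $\nst\nabla\varphi=0$, and $\varphi$ is smooth by elliptic regularity.

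The field $F\coloneqq x/\jx$ satisfies $\nst F\ge r/(2\jx)$ outside $O$, by~\eqref{eq:outside}. Also
\[
\int|G_n|\,\nst F\,\ud\mu=\int F\cdot\nabla|G_n|\,\ud\mu\le\|\nabla G_n\| .
\]
So $\int|G_n|/\jx\,\ud\mu$ is bounded, and $|G|/\jx\in L^1(\mu)$ by Fatou's lemma. Testing $\nst G=0$ against $\chi_j\arctan\varphi$ yields
\[
\int\frac{\chi_j|G|^2}{1+\varphi^2}\,\ud\mu=-\int(\arctan\varphi)\,G\cdot\nabla\chi_j\,\ud\mu\le C\int_{|x|\ge j}\frac{|G|}{\jx}\,\ud\mu\longrightarrow0 .
\]
Hence $G=0$, a contradiction. This proves~\eqref{eq:beta}.

For products, note that by~\eqref{eq:bochner} the inequality~\eqref{eq:beta} is equivalent to
\begin{equation}\label{eq:form}
\int G\cdot(\nabla^2U)G\,\ud\mu\ge-(1-1/\beta)\|\ns G\|^2 .
\end{equation}
For a product measure, $\nabla^2U$ is block diagonal. Apply~\eqref{eq:form} to each block of $G$ in the corresponding variables, integrate over the other variables, and add. The squared norms of the diagonal blocks of $\ns G$ sum to at most $|\ns G|^2$, so~\eqref{eq:form} holds for the product.\qed

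\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}}\label{sec:proofmain}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\in C_c^\infty(\R^d)$, $G\coloneqq w^2\nabla\varphi$ and $g\coloneqq\nst G\in L^2_0(\mu)$. By \ref{B0},
\[
\|G/w\|^2=\langle g,\varphi-\mu(\varphi)\rangle\le m^{-1/2}\|g\|\,\|G/w\|,\qquad\text{so}\quad\|G/w\|^2\le\|g\|^2/m .
\]
The Hessian of $\varphi$ is symmetric, so $\na G=(G\otimes\nabla w-\nabla w\otimes G)/w$. Hence $\|\na G\|^2\le2M_D^2\|G/w\|^2$, and \ref{B2} gives
\[
\|\ns G\|^2+\|\nabla U\cdot G\|^2\le\bigl(A+(2AM_D^2+B)/m\bigr)\|g\|^2 .
\]
Lemma~\ref{lem:flux}, \ref{B1} and~\eqref{eq:Kast} now yield
\[
\|h_G\|^2\le\|g\|^2/m,\qquad\|\Ltr h_G\|^2\le K_\ast\|g\|^2,\qquad\langle g,\Ltr h_G\rangle=-\|g\|^2 .
\]
By Lemma~\ref{lem:Q}(II) with $a=\lambda/2$,
\[
\|g\|^2\le\bigl(\sqrt{K_\ast}+\lambda/(2\sqrt m)\bigr)^2\cQ_{\lambda/2}(g).
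\]
Such functions $g$ are dense in $L_0^2(\mu)$ by Lemma~\ref{lem:dense}, and $\cQ_{\lambda/2}$ is continuous. Therefore $\lambda\gamma/3\ge\nu$, and~\eqref{eq:main} follows from Theorem~\ref{thm:two}. The constants in (a) and (b) come from Lemma~\ref{lem:gaffney} and the discussion after it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
By Lemma~\ref{lem:gaffney}(III), \ref{B2} holds for every weight. Part (I) therefore follows from Theorem~\ref{thm:main} and Theorem~\ref{thm:necessary}(I), which is proved below.

For part (II), recall that \ref{B0} is preserved, with another constant, if a bounded function is added to $U$~\cite[Prop.~4.2.7]{BGL}. By (W1), the $i$th factor satisfies \ref{B0} with weight $\langle x^{(i)}\rangle\le\jx$, where $x^{(i)}$ is its block of coordinates. Tensorisation of the variance gives \ref{B0} for $\mu$ with $w=\jx$ and the smallest of the constants of the factors. Adding $W$ to $U$ changes all norms by bounded factors. It changes $\nst G$ and $\nabla U\cdot G$ by $\nabla W\cdot G$, which is at most $C|G|/\jx$ in absolute value. Thus \ref{B0} and \ref{B2} persist, and Theorem~\ref{thm:main} applies.
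\end{proof}

We also claimed that a probability density $e^{-\Psi^p}$, with $\Psi$ smooth, positive and convex, is convex at infinity. The function $F(t)\coloneqq\exp(t^p/(d+1))$ is increasing, and is convex on some interval $[t_0,\infty)$. Choose a smooth, convex, non-decreasing $\zeta>0$ that is constant on $(-\infty,F(t_0)]$ and equals the identity for large arguments. Then $\tilde\Psi\coloneqq\zeta\circ F\circ\Psi$ is smooth and convex, and $\tilde\Psi^{-(d+1)}=e^{-\Psi^p}$ outside a compact set.

\subsection{Proof of Theorem~\ref{thm:necessary}}\label{sec:proofnec}
Part (I) follows from $\nu_\ast\le4\lambda\gamma$ and Lemma~\ref{lem:Q}(III), which gives $\gamma\le4m_\sigma/\lambda^2$. Part (III) is proved in Appendix~\ref{app:counter}.

For part (II), let $Y\coloneqq|v|/(\sigma(x)\sqrt d)$. Under $\mu_\sigma$ it is independent of $x$, and $dY^2$ is chi-squared with $d$ degrees of freedom. We first show that, for $s>0$,
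\begin{equation}\label{eq:speed}
\mu(\sigma^{2s})=\infty\quad\Longrightarrow\quad\gamma\le\E(Y^s-1)^2 .
\end{equation}
Take $g_N\coloneqq\min(\sigma,N)^s$ and the conserved function $h_N\coloneqq\min(|v|/\sqrt d,N)^s$. The ratio $h_N/g_N$ lies between $1$ and $Y^s$, so Lemma~\ref{lem:Q}(IV) gives $\cQ_{\lambda/2}(g_N)\le\|g_N\|^2\,\E(Y^s-1)^2$. As $N\to\infty$ we have $\|g_N\|\to\infty$, while $\mu(g_N)\le L^s+\|g_N\|\mu(\sigma>L)^{1/2}$ for every $L>0$. Hence $\Var_\mu(g_N)/\|g_N\|^2\to1$, which proves~\eqref{eq:speed}.

Assume $\nu_\ast>0$, so that $\gamma>0$. The right side of~\eqref{eq:speed} tends to $0$ as $s\to0$, so $\mu(\sigma^{2s})<\infty$ for some $s>0$. Run the process without refreshments from $\mu_\sigma$ up to an independent exponential time $\tau$ of rate $\lambda/2$. Then $|X_\tau-X_0|\le\tau|V_0|$ and $\E(\tau|V_0|)^{2s}<\infty$. With $F(R)\coloneqq\mu(|x|>R)$, stationarity and Markov's inequality give
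\[
\gamma F(R)(1-F(R))\le\cQ_{\lambda/2}(\ind_{\{|x|>R\}})=\P(|X_0|\le R<|X_\tau|)\le F(R/2)-F(R)+CR^{-2s}.
\]
Thus $(1+\gamma/2)F(R)\le F(R/2)+CR^{-2s}$ for large $R$. It follows that $F(2^n)$ decays geometrically in $n$, so $\mu$ has a polynomial moment.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proofsharp}
Suppose first that $U$ and $\sigma$ are radial. Then $\nabla_xH$ is parallel to $x$, so both bounces and free flight preserve $x\wedge v$ and $|v|$. Hence $|x|\sin\vartheta$ is conserved between refreshments, where $\vartheta$ is the angle between $x$ and $v$. Under $\mu_\sigma$, the variable $\sin\vartheta$ is independent of $x$, with density proportional to $t^{d-2}(1-t^2)^{-1/2}$ on $(0,1)$. It follows that $\P(\sin\vartheta\le t)\le t^{d-1}$, and so
\begin{equation}\label{eq:angle}
\E(\log\sin\vartheta)^2\le2/(d-1)^2\le8/d^2 .
\end{equation}
Lemma~\ref{lem:Q}(IV), with $g=\log|x|$ and $h=\log(|x|\sin\vartheta)$, gives
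\begin{equation}\label{eq:radial}
\gamma\le\frac8{d^2\Var_\mu(\log|x|)}
\end{equation}
whenever the variance is finite. Below, $\Gamma_k$ denotes a Gamma variable with shape $k$ and scale $1$. We use that $\Var(\log\Gamma_k)=\sum_{j\ge0}(k+j)^{-2}$ lies between $\max(k^{-1},k^{-2})$ and $k^{-1}+k^{-2}$.

\noindent\underline{Proof of part (II):}
Condition (b) holds with $w=\sigma$, $M_D=1$, $K=d+r$ and $m=m_{d,r}\le2r$. This gives the lower bound, by (W2). Under $\mu$, the variable $|x|^2$ has the law of a ratio $\Gamma_{d/2}/\Gamma_{r/2}$ of independent variables. Hence $\Var_\mu(\log|x|)\gtrsim1/d+1/m_{d,r}$. Since $d+m_{d,r}\asymp d+r$, inequality~\eqref{eq:radial} gives
\begin{equation}\label{eq:student}
\gamma\lesssim\frac{m_{d,r}}{d(d+r)} .
\end{equation}
Together with $\gamma\le4m_{d,r}/\lambda^2$ and $\nu_\ast\le4\lambda\gamma$, this is the upper bound.

\noindent\underline{Proof of part (I):}
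The lower bound is Theorem~\ref{thm:main}(b). For the upper bound, it suffices to find a pair in $\mathfrak C(d,m,K)$ with $m_\sigma=m$ and $\gamma\lesssim m/(d(m+K))$.

If $K\le2m$, take $U=m|x|^2/2$ and $\sigma\equiv1$. Then $m_\sigma=m$ and $\Var_\mu(\log|x|)\ge1/(2d)$, so $\gamma\le16/d$ by~\eqref{eq:radial}.

Let $K>2m$. The continuous function $r\mapsto m_{d,r}/(d+r)$ tends to $0$ as $r\to0$ and equals $d/(d+1)>1/2$ at $r=d+2$. Choose $r$ at which it equals $m/K$, and put $b^2\coloneqq K/(d+r)$. The pair $U=(d+r)\log\langle bx\rangle$, $\sigma=\langle bx\rangle$ belongs to $\mathfrak C(d,m,K)$ and has $m_\sigma=b^2m_{d,r}=m$. The bound~\eqref{eq:radial} is invariant under dilations, so~\eqref{eq:student} holds and gives $\gamma\lesssim m/(dK)$.

\noindent\underline{Proof of part (III):}
Put $k\coloneqq d/p$ and
\[
w(x)\coloneqq\frac{c\,\jx}{p\jx^p+d}.
\]
The weighted AM--GM inequality gives $p\jx^p+d\ge c\jx^{\theta p}$, so $w\le\sigma$. The derivative of $t\mapsto t/(pt^p+d)$ lies in $[0,1/d]$, and $|\nabla\log\sigma|\le1/\jx$. Thus \ref{B1} holds with $M_D=c/d$. Condition (a) holds with $M_U=c$. By Lemma~\ref{lem:subexp}, \ref{B0} holds with $m\asymp c^2/k$. Theorem~\ref{thm:main}(a) now gives the lower bound.

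For the upper bound, let $\bar\mu\propto e^{-|x|^p}\ud x$. Under $\bar\mu$, the variable $|x|^p$ has the law of $\Gamma_k$. Since $0\le\jx^p-|x|^p\le1$, we have
\begin{equation}\label{eq:HS}
e^{-1}\le\ud\mu/\ud\bar\mu\le e .
\end{equation}
Hence $\Var_\mu(\log|x|)\gtrsim1/(p^2k)$, and~\eqref{eq:radial} gives $\gamma\lesssim1/k$. Similarly, $\Var_\mu(U)\gtrsim(\sqrt k-1/2)^2\gtrsim k$ and $\mu(U^2)\lesssim k^2$. As $\sigma|\nabla U|\le pU^{1-\theta}$, Jensen's inequality gives $\int\sigma^2|\nabla U|^2\ud\mu\lesssim p^2k^{2-2\theta}=c^2$. Lemma~\ref{lem:Q}(III) with $g=U$ yields $\gamma\lesssim c^2/(k\lambda^2)$. These two bounds on $\gamma$ prove the claim.

\noindent\underline{Proof of part (IV):}
Here the constants may depend on $r$. By Lemma~\ref{lem:gaffney}(II) with $k=0$, each factor satisfies~\eqref{eq:beta} with $\beta=(1+2/r)^2$, and hence so does $\mu$. By (W1) and tensorisation, \ref{B0} holds with $w=\jx$ and a constant $m$ independent of $d$. Thus $K_\ast\lesssim d$, which gives the lower bound.

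Next, $\mu(\sigma^{2s})$ is finite exactly when $s<r/2$. For $g=\sigma^s$ with $0<s<r/2$ we have $\int\sigma^2|\nabla g|^2\ud\mu\le s^2\|g\|^2$. As $s\uparrow r/2$, the norm $\|g\|$ diverges while $\mu(g)$ stays bounded. So Lemma~\ref{lem:Q}(III) gives $\gamma\le r^2/\lambda^2$. Finally, $|Y^{r/2}-1|\lesssim|Y^2-1|(1+Y^{r/2})$, $\E(Y^2-1)^4\lesssim d^{-2}$ and $\E Y^{2r}\lesssim1$. By~\eqref{eq:speed} with $s=r/2$ and the Cauchy--Schwarz inequality, $\gamma\lesssim1/d$.\qed

\section{Open problems and future directions}\label{sec:open}
\subsection{Targets beyond \ref{B2}}
Theorem~\ref{thm:two} determines the order of the rate for every target, but only through $\gamma$. The explicit bound~\eqref{eq:main} is optimal over the classes $\mathfrak C(d,m,K)$ and for the families in Theorem~\ref{thm:sharp}. We do not claim that it is sharp for each individual target. Although \ref{B2} cannot be dropped, we have no explicit condition on $(U,\sigma)$ that is equivalent to $\gamma>0$ in general. Finding one for rapidly oscillating potentials is an open problem.

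\subsection{Other bounce mechanisms and other lifts}
The upper bound in Theorem~\ref{thm:two} uses only that $\hat\cP$ is a contraction semigroup with $\hat\cP_t^\star=J\hat\cP_tJ$, and that refreshments redraw the whole velocity. It is therefore available for other samplers with this structure. The powers of $d$ in Theorem~\ref{thm:sharp} are forced by conservation of speed and angular momentum. It would be interesting to know whether a tempered sampler whose bounces break these laws can do better at a comparable cost per event.

\appendix

\section{Auxiliary lemmas}
\begin{lemma}\label{lem:dense}
If $w$ is Lipschitz, then $\{\nst(w^2\nabla\varphi):\varphi\in C_c^\infty(\R^d)\}$ is dense in $L^2_0(\mu)$.
\end{lemma}
\begin{proof}
Let $u\in L^2(\mu)$ be orthogonal to this set. Then $\nst(w^2\nabla u)=0$ in the sense of distributions, and $u$ is smooth by elliptic regularity. Testing against $\chi_j^2u$ and using the Cauchy--Schwarz inequality and $w\le C\jx$, we get
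\[
\int\chi_j^2w^2|\nabla u|^2\,\ud\mu\le4\int u^2w^2|\nabla\chi_j|^2\,\ud\mu\le C'\int_{|x|\ge j}u^2\,\ud\mu\longrightarrow0 .
\]
So $u$ is constant.
\end{proof}

\begin{lemma}\label{lem:subexp}
Let $d\ge2$, $p\in(0,1]$, $k=d/p$ and $U=\jx^p$. For all $g\in C_b^1(\R^d)$,
\[
\Var_\mu(g)\le70e^2k\int\Bigl(\frac{\jx}{p\jx^p+d}\Bigr)^2|\nabla g|^2\,\ud\mu .
\]
\end{lemma}
\begin{proof}
The function $w_0(\rho)\coloneqq\rho/(p\rho^p+d)$ is increasing. By~\eqref{eq:HS}, it suffices to show that $\Var_{\bar\mu}(g)\le70k\int w_0(|x|)^2|\nabla g|^2\ud\bar\mu$. Following~\cite{Bob03}, write $x=\rho u$, where $u$ is uniform on the unit sphere and independent of $\rho$, and $S\coloneqq\rho^p$ has the law of $\Gamma_k$. Then
\[
\Var_{\bar\mu}(g)=\E\Var(g\mid u)+\Var\E(g\mid u).
\]

Put $T\coloneqq S+k\log S$, so that $\ud T/\ud\rho=1/w_0(\rho)$. The density of $T$ at $t=s+k\log s$ is proportional to $s^ke^{-s}/(s+k)$. Minus its logarithmic derivative in $t$ equals $(s-k)/(s+k)+s/(s+k)^2$, which increases in $s$ because $k\ge2$. Hence $T$ is log-concave, and $\Var T\le2k+2k^2(k^{-1}+k^{-2})\le5k$. A log-concave real random variable satisfies $\Var F(T)\le12\Var(T)\,\E F'(T)^2$ for locally Lipschitz $F$~\cite{Bob99}. The first term is therefore at most $60k\,\E[w_0^2|\nabla g|^2]$.

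For the second term, use the Poincar\'e inequality on the sphere, whose spectral gap is $d-1$, and then the Cauchy--Schwarz inequality:
\[
\Var\E(g\mid u)\le\frac{\E\bigl[\E(\rho|\nabla g|\mid u)^2\bigr]}{d-1}\le\frac{\E(pS+d)^2}{d-1}\,\E[w_0^2|\nabla g|^2].
\]
Finally, $\E(pS+d)^2=4d^2+pd\le10k(d-1)$.
\end{proof}

\section{Mixing times and the \texorpdfstring{$\chi^2$}{chi-squared}-divergence}
If $\mu_0$ has density $\varrho$ with respect to $\mu_\sigma$, then $\chi^2(\mu_0\cP_t\|\mu_\sigma)=\|\cP_t^\star(\varrho-1)\|^2$. This quantity is non-increasing in $t$.

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
\underline{Proof of part (I):}
The operators $\cP_t$ and $\cP_t^\star$ have the same norm on $L^2_0(\mu_\sigma)$, so the first claim follows from~\eqref{eq:main}. Under the stated scalings, $K_\ast=O(d^{l+2})$. With $\lambda=d$ this gives $1/\nu=O(d^{l+1})$.

\noindent\underline{Proof of part (II):}
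Here $r\le1$, $m=d^{-l}/4$, $M_D=1$ and $M_U=K=d+r$. For $s\in(0,r/2)$, let $g$ be proportional to $|x|^s$ if $\lambda\le d$, and to $\jx^s$ if $\lambda>d$, with $\|g\|=1$. The mean $\mu(g)$ is continuous in $s$. It tends to $1$ as $s\to0$ and to $0$ as $s\uparrow r/2$. Choose $s$ with $\mu(g)^2=e^{-d}$, and set $\mu_0\coloneqq g\mu_\sigma/\mu(g)$. Then $\chi^2(\mu_0\|\mu_\sigma)=e^d-1$.

If $\lambda\le d$, apply Lemma~\ref{lem:Q}(IV) with $h=g\sin^s\vartheta$, using~\eqref{eq:angle} and $1-y^s\le-s\log y$. If $\lambda>d$, apply Lemma~\ref{lem:Q}(III). In both cases
\[
\cQ_\lambda(g)\le q\coloneqq2r^2/\max(d,\lambda)^2\le1/50 .
\]
Put $n\coloneqq\lfloor d/(12q)\rfloor\ge41$, $t\coloneqq n/(2\lambda)$ and $I\coloneqq[t,8t]$. Start the sampler from $\mu_\sigma$ and let $T_1<T_2<\cdots$ be its refresh times. For $n<j\le2n$, Jensen's inequality for the spectral measure of $\cK_\lambda$ gives
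\[
\E[g(X_0)g(X_{T_j})]=\langle g,\cK_\lambda^jg\rangle\ge(1-q)^{2n}\ge e^{-3qn}.
\]
Given the refresh times, both $X_0$ and $X_{T_j}$ have law $\mu$. By the Cauchy--Schwarz inequality, the event $\{T_j\notin I\}$ contributes at most its probability to this expectation. Chernoff's bound gives
\[
\P(T_j\notin I)\le\P(T_n<t)+\P(T_{2n}>8t)\le(\sqrt e/2)^n+(2/e)^{2n}\le2e^{-n/6}\le\tfrac12e^{-3qn}.
\]
Sum over $j$ and use the compensation formula for the Poisson process. As $g\ge0$ and $X$ is continuous,
\[
\frac n2e^{-3qn}\le\E\sum_{j:\,T_j\in I}g(X_0)g(X_{T_j})=\lambda\int_I\langle\cP_t^\star g,\cP_{u-t}g\rangle\,\ud u\le4n\|\cP_t^\star g\| .
\]
Therefore $1+\chi^2(\mu_0\cP_t\|\mu_\sigma)=e^d\|\cP_t^\star g\|^2\ge e^{d-6qn}/64\ge e^{d/2}/64>2$. It follows that
\[
t_{\mathrm{mix}}(1,\mu_0)\ge t\ge\frac d{48q\lambda}\ge\frac{d^2}{96r^2}=\frac{d^{l+2}}{96}.\qedhere
\]
\end{proof}

\section{Two counterexamples}\label{app:counter}
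\begin{proof}[Proof of Theorem~\ref{thm:necessary}(III)]
Fix a non-zero $\zeta\in C_c^\infty((0,1);[0,1])$. Choose $j_n\to\infty$ with $1\le j_n^2\le\inf_{[n,n+1]}\omega$, and set
\[
W(x)\coloneqq\sum_{n\ge1}\zeta(x-n)\sin(j_nx),\qquad U(x)\coloneqq\jx+W(x).
\]
Then $|W|\le1$, $|U'|+|U''|\le C\omega$ and $\int_n^{n+1}|W'|\,\ud x\to\infty$. The measure $\mu$ is a bounded perturbation of a log-concave measure, so \ref{B0} holds with $w\equiv1$.

Take $\phi\in C_c^\infty((-1,2);[0,1])$ equal to $1$ on $[0,1]$, and define
\[
u_n(x)\coloneqq e^{W(x)}\phi(x-n),\qquad g_n(x)\coloneqq\int_{-\infty}^x|U'|u_n\,\ud y,\qquad h_n(x,v)\coloneqq g_n(x)+\operatorname{sgn}(v)u_n(x).
\]
In dimension one a bounce reverses $v$. Lemma~\ref{lem:semigroup}(II) gives
\[
\Ltr h_n=v\,(g_n'-|U'|u_n)+|v|\,(u_n'-U'u_n)=|v|\,e^{W}\Bigl(\phi'(x-n)-\frac x{\jx}\phi(x-n)\Bigr).
\]
Hence $\|\Ltr h_n\|+\|h_n-g_n\|\le Ce^{-n/2}$, with $C$ independent of $n$.

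The function $g_n$ is non-decreasing, vanishes on $(-\infty,n-1]$, and equals a constant $b_n$ on $[n+2,\infty)$. Moreover, $b_n\ge e^{-1}(\int_n^{n+1}|W'|\,\ud x-1)\to\infty$. So both $\|g_n\|^2$ and $\Var_\mu(g_n)$ are of order $b_n^2e^{-n}$. By Lemma~\ref{lem:Q}(IV), $\cQ_{\lambda/2}(g_n)\le C_\lambda b_ne^{-n}$ for large $n$. Thus $\gamma=0$, and $\nu_\ast=0$ by Theorem~\ref{thm:two}.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $d=2$ and $U=3\log(1+x_1^2+x_2^4)$. No Lipschitz $\sigma$ with $\sigma|\nabla U|$ bounded satisfies \ref{B0} with $w=\sigma$. Hence no tempering satisfies assumptions \textup{(A0)} and \textup{(A1)} of~\cite{MN} for this target.
\end{lemma}
\begin{proof}
On the curve $x_2=\langle x_1\rangle^{1/2}$ we have $\partial_2U=6\langle x_1\rangle^{-1/2}$, so $\sigma\le C\langle x_1\rangle^{1/2}$ there. The Lipschitz bound then gives $\sigma(x)\le C(\langle x_1\rangle^{1/2}+|x_2|)$ everywhere, with a larger $C$.

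Under $\mu$, the coordinate $x_1$ has density proportional to $\langle x_1\rangle^{-11/2}$. The ratio $x_2/\langle x_1\rangle^{1/2}$ is independent of $x_1$, with density proportional to $(1+y^4)^{-3}$. Hence $\E(\sigma^2\mid x_1)\le C'\langle x_1\rangle$. Take $g_R(x)\coloneqq\phi(x_1/R)$ with $\phi\in C_c^\infty((1,2))$ non-zero. As $R\to\infty$, the variance of $g_R$ is of order $R^{-9/2}$, while $\int\sigma^2|\nabla g_R|^2\ud\mu=O(R^{-11/2})$.
\end{proof}

\end{document}
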